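\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ch}{Ch}

\begin{document}

\begin{abstract}
It has been argued that a three-dimensional Weyl semimetal cannot be localised by weak disorder that preserves translation symmetry on average. We show that this principle is false. Every lattice Weyl semimetal with type I nodes at a common energy is dynamically localised near that energy by a suitable, arbitrarily weak, mean-zero perturbation that is a finite-range function of independent, identically distributed variables. A stationary and finitely dependent perturbation can even open a spectral gap, and the Hall conductivity then jumps to an integer. Time-reversal symmetry can be retained if no node lies at an invariant momentum. The range of dependence grows as the disorder weakens, polynomially so in the first result. The proof shows that any gapped density wave in three dimensions can be melted while all of its vortex lines stay bounded.
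\end{abstract}

\title{Average translation symmetry does not protect Weyl semimetals from localisation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{Overview}
This paper concerns the stability of three-dimensional Weyl semimetals under weak disorder. A Weyl node can only be removed by coupling it to a node of the opposite chirality. When the two nodes sit at different momenta, such a coupling breaks translation symmetry. Disorder breaks this symmetry in every sample but preserves it in distribution, and the question is whether the average symmetry still forces the system to be delocalised.

Yi and Burkov~\cite{YB} argued that it does, as long as the disorder is too weak to annihilate the nodes. Burkov~\cite{Burkov} has recently put the claim in a general form, for both magnetic and time-reversal invariant semimetals: a state with statistical translation symmetry cannot have a finite localisation length. The proposed mechanism is that the coupling between the nodes is a complex mass whose vortex lines carry gapless modes, and that the symmetry can only be restored if these lines extend through the sample.

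We disprove this claim. Let $H_0$ be a lattice Weyl semimetal with type I nodes at energy zero and let $\varepsilon>0$ be small. Our main result, Theorem~\ref{thm:weyl}, provides two random perturbations of norm at most $\varepsilon$, both with translation invariant distribution.

The first has mean zero and is a function of i.i.d.\ variables within a distance polynomial in $1/\varepsilon$. An interval around $0$ of length proportional to $\varepsilon$ remains in the spectrum, and the system is dynamically localised there. The second is finitely dependent and opens a spectral gap at $0$. The resulting Hall conductivity per lattice plane is an integer, whatever its value for $H_0$. Hence the unquantised Hall response, on which the claimed protection rests, is itself unstable.

The hopping range of these perturbations does not depend on $\varepsilon$. For a generic single pair of nodes they are on-site potentials, and in Example~\ref{ex:scalar} they are real scalar potentials. They can be taken time-reversal invariant when $H_0$ is and no node lies at an invariant momentum. The potentials at nearby sites are correlated, and we do not decide the case of independent site potentials (see Section~\ref{sec:scope}).

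The idea is that vortex lines need not percolate. Suppose that a plane wave $e^{iK\cdot x}$ opens a gap, and take a random partition of unity $\sum_c\chi_c=1$ at a large scale $L$. For each $c$ we build a phase field with local wave vector close to $\chi_cK$. This vector field has a curl, so vortices are needed, but their density is only of order $1/L$. They can be placed on the edges of a coarse cubic grid near the support of $\chi_c$. In three dimensions the grids for different $c$ can be made to miss one another. The product of the phase fields then has local wave vector close to $K$ and no long-range order, and its defects form bounded, interlinked and well separated clusters.

\subsection{Outline of the paper}
Section~\ref{sec:review} describes the basic example and earlier work. In Section~\ref{sec:melting} we start from an arbitrary gapped density wave, construct the phase fields, and prove localisation, the existence of a gap and the quantisation of the Hall conductivity. Section~\ref{sec:applications} applies these results to Weyl semimetals. Two appendices contain the estimates on dissipative operators and the passage from resolvent bounds to dynamical localisation.

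\section{Review}\label{sec:review}

\subsection{Motivating example: a single pair of nodes}\label{sec:example}
All Hamiltonians act on $\ell^2(\Z^3)\otimes\C^n$. We write $|x|$ for the maximum norm, $\Lambda_s(x)=\{y\in\Z^3:|y-x|\le s\}$, and $1_B$ for the projection onto the sites in $B$. An operator $A$ has a kernel $A(x,y)\in M_n(\C)$, and it has \emph{range} $r$ if this kernel vanishes for $|x-y|>r$.

A random field on $\Z^3$ is \emph{stationary} if its law is translation invariant. It is \emph{finitely dependent} if there is an $R$ such that its restrictions to any two sets at distance greater than $R$ are independent. It is a \emph{block factor of radius $R$} if its value at $x$ is a fixed function of $(\omega_{x+y})_{|y|\le R}$, where the $\omega_x$ are i.i.d. Block factors are stationary and finitely dependent. We apply these terms to a random operator $V$ through the field $x\mapsto(V(x,x+a))_a$.

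For $0<\kappa<\pi$ with $\kappa\ne\pi/2$, consider the Hamiltonian with symbol
\begin{equation}\label{eq:model}
H_0(k)=\sin k_1\,\sigma_1+\sin k_2\,\sigma_2+(2-\cos k_1-\cos k_2+\cos\kappa-\cos k_3)\,\sigma_3 .
\end{equation}
It is invertible except at the nodes $(0,0,\pm\kappa)$. The slice at fixed $k_3$ has Chern number $\pm1$ for $|k_3|<\kappa$ and $0$ for $\kappa<|k_3|\le\pi$. The Hall conductivity per lattice plane is therefore $\pm\kappa/\pi$ in units of $e^2/h$.

The weak potential $2\lambda\cos(2\kappa x_3+\theta)\sigma_3$ opens a gap of order $\lambda$ for every $\theta$. Choosing $\theta$ uniformly at random makes the potential stationary, but this is of no interest for our question, since every sample has long-range order. Finite dependence excludes examples of this kind.

\subsection{Average symmetries and delocalisation}
Delocalisation due to an average symmetry was proposed for the surfaces of weak topological insulators by Ringel, Kraus and Stern~\cite{RKS}, and Ma and Wang developed a general theory of such symmetries~\cite{MW}. The gap opened in a Weyl semimetal by a density wave, and the chiral modes on its vortex lines, are discussed in~\cite{YLR,WZ,STB}.

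For disordered Weyl semimetals, Altland and Bagrets~\cite{AB} derived a sigma model with a topological term that carries the unquantised Hall conductivity. Yi and Burkov~\cite{YB} argue from this term, and separately from the vortex lines, that localisation does not occur. Burkov~\cite[Section III.A]{Burkov} extends the vortex argument to the time-reversal invariant case. He considers the possibility that all vortex lines close into finite loops and excludes it on the ground of statistical translation symmetry. This is the possibility that we realise. Numerical work on uncorrelated disorder finds localisation of the semimetal at large disorder strength~\cite{SH}.

\subsection{Related mathematical work}

\subsubsection*{Localisation (Aizenman--Molchanov, Graf)}
We use the fractional moment method of Aizenman and Molchanov~\cite{AM}, with an expansion in the spirit of the finite-volume criteria of~\cite{ASFH}. We make regions absorbing instead of deleting them, which avoids surface states. Appendix~\ref{app:dynamical} adapts the second moment argument of Graf~\cite{Graf} to matrix-valued kernels. Weak i.i.d.\ disorder behaves differently from ours already for the scalar Laplacian on $\Z^3$, where the preprint~\cite{OpenAI} obtains an interval of absolutely continuous spectrum.

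\subsubsection*{Finitely dependent colourings (Holroyd--Liggett)}
We need random point sets that satisfy local constraints and have no long-range order. If rare failures are tolerated, a few rounds of an algorithm like Luby's~\cite{Luby} suffice. To avoid all failures we use the following result, together with the greedy passage from colourings to nets used in~\cite{HSW}.

\begin{thm}[\cite{HL}, Theorem 1]\label{thm:HL}
There is a stationary process $(X_i)_{i\in\Z}$ with values in $\{1,2,3,4\}$ such that $X_i\ne X_{i+1}$ for all $i$ almost surely, and whose restrictions to sets at distance greater than $1$ are independent.
\end{thm}

\subsubsection*{The Hall conductance as an index (Bellissard et al., Avron--Seiler--Simon)}
Let $P$ be a periodic projection on $\ell^2(\Z^2)\otimes\C^n$ with exponentially decaying kernel, and let $\Theta_j$ be the projection onto a half-plane $\{x_j\ge a_j\}$. Then
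\begin{equation}\label{eq:index}
2\pi i\Tr P\big[[\Theta_1,P],[\Theta_2,P]\big]\in\Z .
\end{equation}
Up to sign, this number is the index pairing of $P$ with the Dirac operator formed from the position operators~\cite{BES,ASS}.

\section{Melting a density wave}\label{sec:melting}

\subsection{Density waves and regular sites}
Let $\D$ be the closed unit disc in $\C$. Products and exponentials in $\C^m$ are taken componentwise.

\begin{defn}
A \emph{density wave model} consists of vectors $K_1,\dots,K_m\in\R^3$ and Lipschitz maps $t_a:\D^m\times\D^m\to M_n(\C)$, $a\in\Z^3$, which vanish for $|a|>r$ and satisfy $t_{-a}(u',u)=t_a(u,u')^*$. An \emph{order parameter} is a map $f:\Z^3\to\D^m$, and its Hamiltonian is
$$H[f](x,y)=t_{x-y}\big(f(x),f(y)\big).$$
The \emph{plane waves} are the order parameters $e_\theta(x)=e^{i(Kx+\theta)}$, where $\theta\in\R^m$ and $Kx=(K_j\cdot x)_{j=1}^m$.
\end{defn}

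\begin{assumption}\label{ass:gap}
There is a $\gamma\in(0,1]$ such that $\|H[e_\theta]\psi\|\ge\gamma\|\psi\|$ for all $\theta$ and $\psi$.
\end{assumption}

This assumption is in force throughout the section. The letter $C$ denotes constants that depend only on $n$, $m$, $r$ and a common bound for the $|K_j|$ and the suprema and Lipschitz constants of the $t_a$. Constants written $C_\gamma$ may also depend on $\gamma$.

Let $C_0\ge r+1$ be a constant, to be fixed in the next proof, and put $\ell=\lceil C_0/\gamma\rceil$. A site $x$ is \emph{regular} for $f$ if there is a $\theta$ with $|f-e_\theta|\le\gamma/C_0$ on $\Lambda_{3\ell}(x)$. Our first result is that the gap survives if the other sites are made absorbing.

\begin{lemma}\label{lem:absorb}
Let $C_0$ be large enough. Suppose that $B$ contains every site that is not regular for $f$, that $v:\Z^3\to[-\gamma/4,\gamma/4]$, and that $|z|\le\gamma/4$ with $\Im z\ge0$. Then $A=H[f]+v-z-i\gamma1_B$ is invertible. Moreover, with $\mu=\gamma/C$,
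$$\|1_FA^{-1}1_{F'}\|\le200\,\gamma^{-1}e^{-\mu\dist(F,F')}\qquad\text{for all }F,F'\subset\Z^3 .$$
\end{lemma}

\begin{proof}
Let $\|\psi\|=1$ and $\|A\psi\|=s\gamma$ with $s\le1$. The imaginary part of $\langle\psi,A\psi\rangle$ shows that $\|1_B\psi\|^2\le s$. Hence $\|H[f]\psi\|\le(s+\sqrt s+\frac12)\gamma$.

Let $\varphi$ be the function $\max(0,\ell+1-|y|)$, normalised in $\ell^2(\Z^3)$, and put $\varphi_x=\varphi(\cdot-x)$. Then $\sum_x\varphi_x^2=1$ and $\|\varphi-\varphi_a\|_2\le C/\ell$ for $|a|\le r$, so that
$$\sum_x\big\|[H[f],\varphi_x]\psi\big\|^2\le C\ell^{-2}.$$
If $\Lambda_\ell(x)\not\subset B$, then $\Lambda_\ell(x)$ contains a regular site $x'$ and $\Lambda_{\ell+r}(x)\subset\Lambda_{3\ell}(x')$. Assumption~\ref{ass:gap} then gives $\|H[f]\varphi_x\psi\|\ge(1-C/C_0)\gamma\|\varphi_x\psi\|$. The remaining $x$ contribute at most $\|1_B\psi\|^2\le s$ to $\sum_x\|\varphi_x\psi\|^2=1$. For large $C_0$, the triangle inequality in $\ell^2$ with respect to $x$ therefore yields
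$$\tfrac78\sqrt{1-s}\le s+\sqrt s+\tfrac12+\tfrac18 .$$
This forces $s\ge1/100$. The same argument applies to $A^*$, so $\|A^{-1}\|\le100/\gamma$.

The decay follows by the Combes--Thomas argument~\cite{CT}. For a bounded $1$-Lipschitz function $\rho$ we have $\|e^{\mu\rho}Ae^{-\mu\rho}-A\|\le C\mu\le\gamma/200$ if $\mu/\gamma$ is small, and so $\|e^{\mu\rho}A^{-1}e^{-\mu\rho}\|\le200/\gamma$. Take $\rho=\min(\dist(\cdot,F'),\dist(F,F'))$.
\end{proof}

\subsection{Order parameters with bounded defects}\label{sec:construction}
We use three further scales,
$$w=\lceil C_1\gamma^{-2}\rceil\ge3\ell,\qquad N=10^7w,\qquad L=N^2 .$$
The constant $C_1$ is chosen last, and the constants $C$ in the estimates that determine it do not depend on it. Since $\gamma^{-1}\le\sqrt w\le\gamma w$, any given expression of the form
\begin{equation}\label{eq:small}
C\,L^{C}\gamma^{-C}e^{-\gamma w/C}
\end{equation}
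is as small as we wish for large $C_1$, uniformly in $\gamma$.

\begin{defn}
Distinct sites $c,c'$ are \emph{in conflict} if $|c-c'|\le L$, or if $|c-c'|\le20L$ and $\dist(c_j-c'_j,N\Z)\le10w$ for some coordinate $j$. A set $\Gamma\subset\Z^3$ is \emph{admissible} if no two of its points, which we call \emph{centres}, are in conflict. A site is \emph{dominated} if it is a centre or is in conflict with one. The \emph{core} of a centre $c$ is
$$B_c=\big\{x\in\Lambda_{6L}(c):\dist(x_j-c_j-N/2,\,N\Z)\le2w\text{ for at least two values of }j\big\}.$$
\end{defn}

Thus $B_c$ is a thickening of the edges of a finite cubic grid of mesh $N$.

\begin{lemma}\label{lem:net}
Let $\Gamma$ be admissible.
\begin{enumerate}
\item Every cube $\Lambda_{21L}(x)$ contains at most $42^3$ centres.
\item The cores of distinct centres are at distance at least $w$.
\item If every site of $\Lambda_N(x)$ is dominated, then $\dist(x,\Gamma)\le2L$.
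\end{enumerate}
\end{lemma}

\begin{proof}
The cube in (1) is covered by $42^3$ cubes of diameter $L$, and each of these contains at most one centre.

For (2), let $x\in B_c$ and $x'\in B_{c'}$. If $|c-c'|>20L$ then $|x-x'|>8L$. Otherwise, since any two pairs in $\{1,2,3\}$ meet, there is a $j$ for which both $x_j-c_j-N/2$ and $x'_j-c'_j-N/2$ are within $2w$ of $N\Z$. As $c$ and $c'$ are not in conflict, $|x_j-x'_j|>6w$.

For (3), each centre in $\Lambda_{21L}(x)$ rules out at most $21w$ residues modulo $N$ in each coordinate. Because $42^3\cdot21w<N$, there is a $y\in\Lambda_N(x)$ with $\dist(y_j-c_j,N\Z)>10w$ for all these centres $c$ and all $j$. This $y$ is dominated, so it must be within distance $L$ of $\Gamma$.
\end{proof}

\begin{prop}\label{prop:phase}
To each admissible set $\Gamma$ and angles $\alpha_c\in[0,2\pi]$, $c\in\Gamma$, one can assign an order parameter $f$ with the following properties.
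\begin{enumerate}
\item The assignment commutes with translations, and $f(x)$ depends only on the centres in $\Lambda_{5L}(x)$ and their angles.
\item If $\dist(x,\Gamma)>3L$ then $f(x)=0$. For every $x$, the average of $f(x)$ over independent uniform angles is zero.
\item Every site $x\notin\bigcup_cB_c$ with $\dist(x,\Gamma)\le2L$ is regular for $f$.
\end{enumerate}
\end{prop}

\begin{proof}
For $x\in\R^3$ put
$$\beta_c(x)=\max\big(0,\,4-|x-c|/L\big),\qquad\chi_c=\frac{\beta_c}{\max\big(1,\sum_{c'}\beta_{c'}\big)} .$$
By Lemma~\ref{lem:net}(1) the $\chi_c$ have Lipschitz constant at most $C/L$. They sum to $1$ within distance $3L$ of $\Gamma$.

Fix $c$ and tile $\R^3$ by the cubes $Q_p$ of side $N$ centred at the points $p\in c+N\Z^3$. To $Q_p$ we attach the affine phase
$$\phi_p(x)=\chi_c(p)\,K(x-c)\in\R^m .$$
Suppose that $p'$ is obtained from $p$ by adding $N$ to one coordinate. Put $\Delta_{pp'}=\phi_{p'}-\phi_p-2\pi\nu$, where $\nu\in\Z^m$ is chosen so that $\Delta_{pp'}(p)\in[-\pi,\pi)^m$. The derivative of $\Delta_{pp'}$ is bounded by $CN/L=C/N$. Hence $|\Delta_{pp'}|\le C$ on $Q_p\cup Q_{p'}$.

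Call the $j$th coordinate of $x$ \emph{critical} if $\dist(x_j-c_j-N/2,N\Z)\le w$. If no coordinate is critical, then $x$ lies in a unique $Q_p$ and we set $f_c(x)=e^{i\phi_p(x)}$. If only the $j$th is critical, then $x$ is within $w$ of the common face of two cubes $Q_p$, $Q_{p'}$ with $p'_j=p_j+N$, and we set
$$f_c(x)=\exp i\big(\phi_p(x)+s\,\Delta_{pp'}(x)\big),\qquad s=\frac{x_j-p_j-N/2+w}{2w}\in[0,1].$$
At all other points we set $f_c(x)=1$. The first two formulas agree at $s=0$ and $s=1$. So $f_c$ is locally Lipschitz where at most one coordinate is critical, and there the derivative of its phase is
\begin{equation}\label{eq:gradient}
\chi_c(x)K+O(1/w)\qquad\text{almost everywhere.}
\end{equation}
Indeed, $\chi_c(p)-\chi_c(x)$ and $s\nabla\Delta_{pp'}$ are $O(1/N)$, while $\Delta_{pp'}\nabla s$ is $O(1/w)$. Note also that $f_c(x)$ involves $\chi_c$ only at points within $N$ of $x$. In particular $f_c(x)=1$ for $|x-c|\ge5L$.

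Now define $f(x)=0$ if $\dist(x,\Gamma)>3L$, and otherwise
$$f(x)=\prod_{c\in\Gamma}e^{i\alpha_c\min(1,\beta_c(x))}f_c(x).$$
Property (1) follows from the preceding remarks and $4L+N\le5L$. If $|x-c|\le3L$, then $f(x)$ depends on $\alpha_c$ through the factor $e^{i\alpha_c}$, which gives (2).

For (3), let $Q$ be the real cube of radius $3\ell\le w$ about $x$. A centre with $|x-c|>6L$ contributes the factor $1$ on $Q$, and $\chi_c=0$ there. For each of the boundedly many other centres, $x\notin B_c$ implies that at most one coordinate is critical anywhere in $Q$. By \eqref{eq:gradient} and $\sum_c\chi_c=1$, the map $f$ has a Lipschitz phase on $Q$ with derivative $K+O(1/w)$. Hence $|f-e_\theta|\le C\ell/w$ on $Q$ for some $\theta$. This is at most $\gamma/C_0$ for large $C_1$.
\end{proof}

\begin{remark}
The dimension enters through Lemma~\ref{lem:net}(2). Phases can be interpolated across the faces of a grid, so defects are left only near its edges, and the edges of two grids in general position in $\R^3$ are disjoint. Each core is linked with its neighbours but does not touch them.
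\end{remark}

\subsection{Localisation}

\begin{thm}\label{thm:loc}
There is a random order parameter $f$, with $\E f=0$, which is a block factor of radius at most $C\gamma^{-40}$ and has the following property. Let $v_x$ be i.i.d., uniform on $[-\gamma/4,\gamma/4]$ and independent of $f$. Put $H=H[f]+v$ and $I=(-\gamma/8,\gamma/8)$. Then
\begin{equation}\label{eq:dynamical}
\E\sup_{t\in\R}\big\|\big(e^{-itH}1_I(H)\big)(x,y)\big\|\le C_\gamma e^{-|x-y|/8L}.
\end{equation}
Almost surely, the spectrum of $H$ is pure point in $I$ and contains the spectrum of $H[0]$.
\end{thm}

\begin{proof}
\emph{The random centres.} Let $D=(40L+1)^3$. In each of $D^3$ rounds, every site is marked independently with probability $1/D$. A site $x$ \emph{wins} a round if it is the only marked site of $\Lambda_{20L}(x)$. Starting from the empty set, we add in each round those winners that are not in conflict with a site added earlier. The result is an admissible set $\Gamma$, and every site that wins some round is dominated.

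Attach independent uniform angles to all sites and let $f$ be given by Proposition~\ref{prop:phase}. It has mean zero and is a block factor of radius $20LD^3+5L\le CL^{10}$. Once $C_1$ is fixed we have $L\le C\gamma^{-4}$, which gives the stated radius.

Call $x$ \emph{bad} if some site of $\Lambda_N(x)$ wins no round. A given site wins a given round with probability at least $1/(3D)$, so $x$ is bad with probability at most $De^{-D^2/3}$. This event depends only on the marks in $\Lambda_{21L}(x)$. Any $k$ distinct sites include at least $k/(27D)$ sites at mutual distance greater than $42L$. Hence
\begin{equation}\label{eq:bad}
\mathbb{P}(x_1,\dots,x_k\text{ are bad})\le\big(De^{-D^2/3}\big)^{k/27D}\le e^{-kD/100}
\end{equation}
for distinct $x_1,\dots,x_k$.

By a \emph{block} we mean a core, or a single bad site outside the cores. The blocks are disjoint and have diameter at most $12L$. By Lemma~\ref{lem:net}(3) and Proposition~\ref{prop:phase}(3), their union $B$ contains every site that is not regular.

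\emph{The expansion.} Fix $y$, and fix $z$ with $|z|\le\gamma/4$ and $\Im z>0$. For a union $\Omega$ of blocks let
$$G^\Omega=\big(H[f]+v1_{\Z^3\setminus\Omega}-i\gamma1_\Omega-z\big)^{-1},\qquad g^\Omega(x)=\E_v\|G^\Omega(x,y)\|^{1/2},$$
where $\E_v$ averages over $v$ only. Thus $G^\emptyset=(H-z)^{-1}$, and Lemma~\ref{lem:absorb} applies to $G^B$. With $U=v+i\gamma$, and for a block $F\not\subset\Omega$, the resolvent identity gives
$$G^\Omega=G^B-G^BU1_{B\setminus\Omega}G^\Omega,\qquad1_FG^\Omega=(1_F-1_FG^\Omega U1_F)\,G^{\Omega\cup F}.$$
We insert the second identity into the first and use the subadditivity of the square root. The operator $G^{\Omega\cup F}$ does not depend on $v|_F$. By Lemma~\ref{lem:apriori}, the average over $v|_F$ of $\|G^\Omega(u,u')U(u')\|^{1/2}$ is at most $C$ for $u,u'\in F$. Therefore
\begin{equation}\label{eq:step}
g^\Omega(x)\le C\gamma^{-1/2}e^{-\mu|x-y|/2}+C\sum_{F\not\subset\Omega}\ \sum_{u,u'\in F}e^{-\mu|x-u|/2}\,g^{\Omega\cup F}(u').
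\end{equation}

A \emph{path} of length $k\ge0$ consists of distinct blocks $F_1,\dots,F_k$ and sites $u_j,u'_j\in F_j$. Put $u'_0=x$ and, with $C$ as in \eqref{eq:step},
$$\Sigma_k=\sum_{\text{paths of length }k}e^{|u'_k-x|/L}\prod_{j=1}^kCe^{-\mu|u_j-u'_{j-1}|/2}.$$
For large $C_1$ we have $1/L\le\mu/4$. Iterating \eqref{eq:step} and using $g^\Omega\le(\Im z)^{-1/2}$ at the last step, we obtain
\begin{equation}\label{eq:iterated}
g^\emptyset(x)\le C\gamma^{-1/2}e^{-|x-y|/L}\sum_{j<k}\Sigma_j+(\Im z)^{-1/2}\,\Sigma_k\qquad\text{for every }k .
\end{equation}

\emph{The sum over paths.} Since $|u'_k-x|\le\sum_j|u_j-u'_{j-1}|+12Lk$, a path contributes at most $\prod_jCe^{-\mu|u_j-u'_{j-1}|/4}$ to $\Sigma_k$. Fix which of its $k$ blocks are cores and which are bad sites. There are $2^k$ choices. We sum over all sequences $(u_j,u'_j)$ with $|u_j-u'_j|\le12L$, weighted by the probability that they come from such a path.

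The sum over one pair $(u_j,u'_j)$ gives a factor at most $a=CL^3\gamma^{-3}$. By \eqref{eq:bad}, each bad site gives an additional factor $e^{-D/100}$. By Lemma~\ref{lem:net}(2), each core that directly follows another core gives an additional factor $e^{-\mu w/8}$. Of any two consecutive blocks, at least one receives an additional factor. Hence
$$\E\Sigma_k\le(2a)^k\rho^{\lfloor k/2\rfloor},\qquad\rho=\max\big(e^{-D/100},e^{-\mu w/8}\big).$$
By \eqref{eq:small} we may assume that $4a^2\rho\le1/2$. Taking expectations in \eqref{eq:iterated} and letting $k\to\infty$ gives
\begin{equation}\label{eq:fractional}
\E\|(H-z)^{-1}(x,y)\|^{1/2}\le C_\gamma e^{-|x-y|/L}\qquad(\Re z\in I,\ 0<\Im z\le\gamma/8).
\end{equation}
Lemma~\ref{lem:dynamical} now gives \eqref{eq:dynamical} and pure point spectrum in $I$.

Finally, consider a finite cube and $\delta>0$. With positive probability no site of the cube is ever marked and $|v|\le\delta$ on it. By independence, almost surely this happens in some translate of every cube, for every $\delta$. Away from the boundary of such a cube we have $f=0$. Translating finitely supported approximate eigenvectors of $H[0]$ into these cubes shows that its spectrum is contained in that of $H$.
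\end{proof}

\subsection{The spectral gap}
Let $\mathfrak X$ be the collection of maximal admissible sets. For $\Gamma\in\mathfrak X$ every site is dominated. If $f_\Gamma$ denotes the order parameter of Proposition~\ref{prop:phase} with all angles zero, it follows that every site outside $B=\bigcup_cB_c$ is regular. We use a constant potential on each core to move its levels away from zero.

\begin{thm}\label{thm:gap}
To each $\Gamma\in\mathfrak X$ one can assign a potential $v_\Gamma:\Z^3\to[-\gamma,\gamma]$ such that $H_\Gamma=H[f_\Gamma]+v_\Gamma$ is invertible with
$$\|H_\Gamma^{-1}\|\le C\gamma^{-2}L^6 .$$
The assignment commutes with translations, and $v_\Gamma(x)$ depends only on $\Gamma\cap\Lambda_{26L}(x)$.
\end{thm}

\begin{proof}
Let $G=(H[f_\Gamma]-i\gamma1_B)^{-1}$, which satisfies the estimate of Lemma~\ref{lem:absorb}. If $\xi$ is supported in $B$, then $\Im\langle\xi,G\xi\rangle=\gamma\|1_BG\xi\|^2$, and hence $\|\xi+2i\gamma1_BG\xi\|=\|\xi\|$. Therefore
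$$S_c=1+2i\gamma\,1_{B_c}G1_{B_c}$$
is a contraction on $\ell^2(B_c)\otimes\C^n$, a space of dimension $d\le CL^3$.

As $\tau$ runs through $[-\gamma,\gamma]$, the point $\zeta(\tau)=(\tau-i\gamma)/(\tau+i\gamma)$ traces out half of the unit circle. The points of the circle within $1/(4d)$ of an eigenvalue of $S_c$ have total length at most $\pi/4$. So there is a $\tau$ for which $\zeta=\zeta(\tau)$ is not among them. The matrix $(1-\bar\zeta S_c)^{-1}$ then has nonnegative real part and spectral radius at most $4d$. By Lemma~\ref{lem:matrix},
\begin{equation}\label{eq:choice}
\|(S_c-\zeta(\tau))^{-1}\|\le8d^2 .
\end{equation}

We now make the choice of $\tau$ local. There are finitely many possible patterns $(\Gamma-c)\cap\Lambda_{20L}(0)$ with $c\in\Gamma\in\mathfrak X$. For each pattern, fix one element of $\mathfrak X$ that has this pattern at the origin, and fix a $\tau$ that satisfies \eqref{eq:choice} for its centre $0$. Given any $c\in\Gamma\in\mathfrak X$, let $\tau_c$ be the number attached to its pattern, and put $v_\Gamma=\sum_c\tau_c1_{B_c}$.

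If two elements of $\mathfrak X$ agree on $\Lambda_{20L}(c)$, the rows of $H[f_\Gamma]-i\gamma1_B$ indexed by $\Lambda_{13L}(c)$ are the same for both. By the resolvent identity and Lemma~\ref{lem:absorb}, the two matrices $S_c$ differ by at most $C\gamma^{-1}e^{-\mu L}$. In view of \eqref{eq:small}, we have $\|(S_c-\zeta(\tau_c))^{-1}\|\le16d^2$ in all cases.

Let $U=\sum_c(\tau_c+i\gamma)1_{B_c}$ and consider $Z=U^{-1}+1_BG1_B$ on $\ell^2(B)\otimes\C^n$. Its diagonal blocks with respect to the cores are
$$(\tau_c+i\gamma)^{-1}+(2i\gamma)^{-1}(S_c-1)=(2i\gamma)^{-1}\big(S_c-\zeta(\tau_c)\big),$$
and their inverses are bounded by $CL^6$. By Lemmas~\ref{lem:absorb} and~\ref{lem:net}(2) and Schur's test, the off-diagonal part of $Z$ has norm at most $C\gamma^{-4}e^{-\mu w/2}$. So \eqref{eq:small} shows that $Z$ is invertible with $\|Z^{-1}\|\le CL^6$. Since $H_\Gamma=G^{-1}+U$, the operator $G-G1_BZ^{-1}1_BG$ is the inverse of $H_\Gamma$, and the bound follows.
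\end{proof}

\begin{prop}\label{prop:random}
There is a stationary, finitely dependent random element of $\mathfrak X$.
\end{prop}

\begin{proof}
For every $a\in\Z^3$ with $0<|a|\le20L$, place an independent copy of the process of Theorem~\ref{thm:HL} on each coset of $\Z a$. Colour each site by the list of values it receives. This colouring is stationary and finitely dependent, and it uses finitely many colours. Distinct sites within distance $20L$ have different colours.

Go through the colours in a fixed order. At each stage add to $\Gamma$ all sites of the current colour that are not in conflict with a site added earlier. The result is maximal admissible. It is a finite-range function of the colouring, so it is stationary and finitely dependent.
\end{proof}

\subsection{The Hall conductivity and the index}
Let $P=P_\Gamma$ be the spectral projection of $H_\Gamma$ for $(-\infty,0)$, and let $X_j$ be the position operators. For stationary random $\Gamma$, the Hall conductivity per lattice plane normal to the third axis is, in units of $e^2/h$,
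$$\Ch_3=2\pi i\,\E\tr\big(P[[X_1,P],[X_2,P]]\big)(0,0).$$
Cyclic permutation of the axes defines $\Ch_1$ and $\Ch_2$. For general stationary insulators these numbers need not be integers. Here integrality follows from the fact that any two elements of $\mathfrak X$ can be glued together.

\begin{thm}\label{thm:hall}
For every stationary random element of $\mathfrak X$, the numbers $\Ch_1$, $\Ch_2$ and $\Ch_3$ are integers.
\end{thm}

\begin{proof}
We treat $\Ch_3$. For $a\in\Z^2$ let $\Theta_j$ be the projection onto $\{x_j\ge a_j\}$, and for $s\in\Z$ put
$$\sigma_\Gamma(a,s)=2\pi i\sum_{x:\,x_3=s}\tr\big(P[[\Theta_1,P],[\Theta_2,P]]\big)(x,x).$$
The gap in Theorem~\ref{thm:gap} is uniform in $\Gamma$. By the Riesz formula and the Combes--Thomas estimate, the kernel of $P$ decays exponentially, uniformly in $\Gamma$, and the sum converges absolutely. By the resolvent identity, $\sigma_\Gamma(a,s)-\sigma_{\Gamma'}(a,s)$ tends to zero uniformly as $J\to\infty$ if $\Gamma$ and $\Gamma'$ agree within distance $J$ of $(a,s)$. Since $\sum_{a_j}[\Theta_j,P]=[X_j,P]$ as kernels, stationarity gives $\E\sigma_\Gamma(0,s)=\Ch_3$.

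We first claim that $\sum_{s=1}^S\sigma_\Gamma(a,s)$ changes by an amount bounded independently of $S$ when $a$ moves by one step. If $a_1$ moves, then $\Theta_1$ changes by $\pm F$, where $F$ is the projection onto a plane. With $Y=[\Theta_2,P]$,
$$P[[F,P],Y]=PFPY-PFY-PYFP+PYPF .$$
Write the trace of one of these products over $1\le x_3\le S$ as a sum over closed chains of sites. As each product contains both $F$ and $Y$, the summand decays exponentially in the diameter of the chain and in its distance from the vertical line over $a$. A cyclic permutation of the factors affects only chains that straddle an end of the interval $[1,S]$, so it changes the sum by a bounded amount. We may therefore replace the right-hand side by $F(2PYP-YP-PY)$. This equals $-FY$, because $PYP=0$ and $YP+PY=Y$. The diagonal of $FY$ vanishes, which proves the claim for $a_1$. The case of $a_2$ is the same.

Let $M>20L$ be an integer. By adding whole cosets of $M\Z^3$ for as long as possible, we obtain an $M\Z^3$-periodic $\Gamma'\in\mathfrak X$. Take the Bloch decomposition of $P_{\Gamma'}$ in the third direction. The sum of $\sigma_{\Gamma'}(a,s)$ over one period in $s$ is the average over the quasi-momentum of the integer \eqref{eq:index}. This integer is continuous in the quasi-momentum, hence constant. So the mean of $\sigma_{\Gamma'}(a,\cdot)$ is a number $\bar\sigma_M\in M^{-1}\Z$, and by the claim it does not depend on $a$.

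Now let $\Gamma\in\mathfrak X$ be arbitrary, let $J$ be large, and take $a$ with $|a|>2J+20L$. Keep the points of $\Gamma$ within $J$ of the vertical line over $0$, and those of $\Gamma'$ within $J$ of the line over $a$. Together they form an admissible set, which we extend to some $\Gamma''\in\mathfrak X$. Since $\Gamma$ and $\Gamma'$ are maximal, $\Gamma''$ agrees with them within $J-20L$ of the respective lines. Applying the claim to $\Gamma''$, and letting first $S$ and then $J$ tend to infinity, we find that
$$\lim_{S\to\infty}\frac1S\sum_{s=1}^S\sigma_\Gamma(0,s)=\bar\sigma_M .$$
By bounded convergence, $\Ch_3=\bar\sigma_M$. This holds for both $M$ and $M+1$, so $\Ch_3$ lies in $M^{-1}\Z\cap(M+1)^{-1}\Z=\Z$.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Weyl semimetals}

\begin{defn}
A \emph{Weyl semimetal} is a self-adjoint, translation invariant operator $H_0$ of finite range whose symbol is invertible except at a finite nonempty set of \emph{nodes} $k\in(\R/2\pi\Z)^3$. We require that $E_k=\ker H_0(k)$ has dimension $2$ at each node, and that the compression $h_k(q)$ of $q\cdot\nabla H_0(k)$ to $E_k$ has negative determinant for all $q\in\R^3\setminus\{0\}$.
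\end{defn}

These are the nodes of type I, and they may be anisotropic and tilted. In an orthonormal basis of $E_k$ we have $h_k(q)=(b\cdot q)1+(Aq)\cdot\sigma$ with $A$ invertible. The sign of $\det A$ is the \emph{chirality} of the node. By the Nielsen--Ninomiya theorem~\cite{NN}, the two chiralities occur equally often.

A \emph{time-reversal symmetry} is an antiunitary $T$ that commutes with $H_0$, acts by the same antiunitary of $\C^n$ at every site, and has $T^2=\pm1$. It takes a node $k$ to the node $-k$. As it reverses the orientation of both $q$ and $\sigma$, these nodes have the same chirality.

Given nodes $k^\pm$ of chirality $\pm$, we call a linear map $M:E_{k^-}\to E_{k^+}$ a \emph{mass} if
\begin{equation}\label{eq:mass}
\begin{pmatrix}h_{k^+}(q)&\lambda M\\\lambda M^*&h_{k^-}(q)\end{pmatrix}
\end{equation}
is invertible for all $(q,\lambda)\in\R^4\setminus\{0\}$.

\begin{lemma}\label{lem:mass}
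Any two nodes of opposite chirality admit a mass.
\end{lemma}

\begin{proof}
The determinant is a Lorentzian form on the Hermitian $2\times2$ matrices, and $SL_2(\C)$ acts on them by congruence as the restricted Lorentz group. The range of $h_k$ is a spacelike hyperplane, so a congruence takes it to the traceless matrices. The chirality is unchanged because the group is connected. After a further unitary congruence, given by the polar decomposition, we obtain invertible maps $g_\pm:\C^2\to E_{k^\pm}$ with
$$g_\pm^*h_{k^\pm}(q)g_\pm=\pm(A_\pm q)\cdot\sigma,\qquad A_\pm\text{ positive definite}.$$
Define $M$ by $g_+^*Mg_-=1$. For $a,b\in\R^3$ we have
\begin{equation}\label{eq:det}
\det\begin{pmatrix}a\cdot\sigma&\lambda\\\lambda&b\cdot\sigma\end{pmatrix}=(a\cdot b-\lambda^2)^2+\|a\times b\|_2^2 .
\end{equation}
For $\lambda\ne0$ this can vanish only if $b\neq0$ and $a=sb$ with $s>0$. For $a=A_+q$ and $b=-A_-q$ that would mean $(A_++sA_-)q=0$ with $q\ne0$, which is impossible. For $\lambda=0$ and $q\ne0$ the matrix \eqref{eq:mass} is invertible by the definition of a node.
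\end{proof}

The next result is a rigorous form of the density wave gap of~\cite{YLR,WZ}. List the nodes in pairs $k_j^\pm$, $j=1,\dots,m$, of opposite chirality. Choose masses $M_j$, extended by zero to $\C^n$, and representatives $K_j\in\R^3$ of $k_j^+-k_j^-$. By trigonometric interpolation there are translation invariant operators $D_j$ of finite range whose symbols equal $M_j$ at $k_j^-$ and vanish at all other nodes. For an order parameter $f=(f_1,\dots,f_m)$ put
\begin{equation}\label{eq:W}
W[f]=\sum_{j=1}^m\big(f_jD_j+D_j^*\bar f_j\big).
\end{equation}
We use two variants of this construction.
\begin{enumerate}
\item[(a)] If there are exactly two nodes and $2K_1\notin2\pi\Z^3$, we take $D_1$ to be the constant matrix $M_1$. Then $W[f]$ is an on-site potential.
\item[(b)] If $H_0$ has a time-reversal symmetry and no node satisfies $k=-k$, we choose the pairs so that the $k_j^\pm$ and their negatives list each node once. We then add $TW[f]T^{-1}$ to \eqref{eq:W}, and the sum commutes with $T$.
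\end{enumerate}

\begin{prop}\label{prop:wave}
In each of these cases there is a constant $C$ such that $H_0+\lambda W[e_\theta]$ has an inverse of norm at most $C/\lambda$, for all $\theta$ and all $0<\lambda<1/C$.
\end{prop}

\begin{proof}
Write $H=H_0+\lambda W[e_\theta]$ and $\delta=\lambda^{2/3}$. Within distance $\delta$ of a node let $\Pi(k)$ be the spectral projection of $H_0(k)$ for the two eigenvalues near zero, and let $\Pi(k)=0$ elsewhere. The resulting projection $\Pi$ commutes with $H_0$, and $|H_0|\ge\delta/C$ on the range of $1-\Pi$. Since $\lambda/\delta\to0$, the compression of $H$ to this range has an inverse of norm $O(1/\delta)$.

Near a node $k$ we identify the range of $\Pi(k+q)$ with $E_k$ by a unitary of the form $1+O(q)$. Then $H_0(k+q)$ becomes $h_k(q)+O(\delta^2)$. The operator $e^{i(K_j\cdot x+\theta_j)}D_j$ takes the momentum $k_j^-+q$ to $k_j^++q$ with the coefficient $e^{i\theta_j}M_j+O(\delta)$. Near all other nodes it is $O(\delta)$. In case (a) it instead takes momenta near $k_1^+$ to momenta near $k_1^-+2K_1$. This point is not a node, so $\Pi$ annihilates them.

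Hence $\Pi H\Pi$ differs by $O(\delta^2+\lambda\delta)$ from a direct integral of the matrices \eqref{eq:mass}, with $M=e^{i\theta_j}M_j$. In case (b) their time reverses appear as well. The phases can be removed by a unitary conjugation. By homogeneity and compactness of the unit sphere in $\R^4$, these matrices have inverses of norm at most $C/\lambda$.

The off-diagonal parts of $H$ with respect to $\Pi$ are $O(\lambda)$. So the Schur complement on the range of $\Pi$ differs from the direct integral by $O(\delta^2+\lambda\delta+\lambda^2/\delta)=O(\lambda^{4/3})$. For small $\lambda$ it has an inverse of norm $O(1/\lambda)$, and therefore so does $H$.
\end{proof}

We can now state our main result.

\begin{thm}\label{thm:weyl}
Let $H_0$ be a Weyl semimetal. There are constants $C$ and $r$, depending only on $H_0$, such that for every $0<\varepsilon<1/C$ there are random self-adjoint operators $V$ and $V'$, of range $r$ and norm at most $\varepsilon$, with the following properties.
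\begin{enumerate}
\item $V$ is a block factor of radius at most $C\varepsilon^{-40}$, and $\E V=0$. Almost surely the interval $I=(-\varepsilon/C,\varepsilon/C)$ lies in the spectrum of $H=H_0+V$, and the spectrum there is pure point. Moreover
$$\E\sup_{t\in\R}\big\|\big(e^{-itH}1_I(H)\big)(x,y)\big\|\le C_\varepsilon\,e^{-\varepsilon^4|x-y|/C}.$$
\item $V'$ is stationary and finitely dependent. Almost surely $H_0+V'$ has no spectrum within distance $\varepsilon^{26}/C$ of zero. Its Hall conductivities $\Ch_1$, $\Ch_2$, $\Ch_3$ at zero energy are integers.
\end{enumerate}
If $H_0$ has exactly two nodes and $2(k^+-k^-)\ne0$ in $(\R/2\pi\Z)^3$, we may take $r=0$. If $H_0$ has a time-reversal symmetry $T$ and no node satisfies $k=-k$, we may take $V$ and $V'$ to commute with $T$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:wave}, $H[f]=H_0+\lambda W[f]$ is a density wave model that satisfies Assumption~\ref{ass:gap} with $\gamma=\lambda/C$. The constants of Section~\ref{sec:melting} are uniform in $\lambda\le1$, and $L\le C\gamma^{-4}$. Take $\lambda$ to be a small fixed multiple of $\varepsilon$.

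For (1), let $V=\lambda W[f]+v$ with $f$ and $v$ as in Theorem~\ref{thm:loc}. It has mean zero because $W$ is real-linear in $f$. We have $H[0]=H_0$. Two bands of opposite sign meet at each node, so the spectrum of $H_0$ contains a neighbourhood of zero.

For (2), let $V'=\lambda W[f_\Gamma]+v_\Gamma$ with $\Gamma$ as in Proposition~\ref{prop:random}, and apply Theorems~\ref{thm:gap} and~\ref{thm:hall}. The last two assertions follow from variants (a) and (b), since $v$ and $v_\Gamma$ are real scalar potentials.
\end{proof}

\subsection{Lattice models}

\begin{example}[The two-band model]
For the model \eqref{eq:model} we have $h_{k^\pm}(q)=q_1\sigma_1+q_2\sigma_2\pm q_3\sin\kappa\,\sigma_3$. In Lemma~\ref{lem:mass} we may take $g_+=1$ and $g_-=\sigma_3$, so that $M=\sigma_3$. The perturbations of Theorem~\ref{thm:weyl} are then on-site potentials of the form $u(x)\sigma_3+v(x)$ with $u$ and $v$ real. The clean Hall conductivity is $\pm\kappa/\pi$. However small $\varepsilon$ is, $V'$ changes it by at least $\min(\kappa/\pi,1-\kappa/\pi)$.
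\end{example}

\begin{example}[Scalar disorder]\label{ex:scalar}
Modify \eqref{eq:model} by multiplying its lower left entry $\sin k_1+i\sin k_2$ by $e^{ik_3}$, and its upper right entry by $e^{-ik_3}$. The nodes and the Hall conductivity per plane are unchanged. Identifying $\R^3$ with $\C\times\R$, we now have $h_{k^\pm}(q)=a_\pm\cdot\sigma$ with
$$a_\pm=\big(e^{\pm i\kappa}(q_1+iq_2),\ \pm q_3\sin\kappa\big).$$
For $q\ne0$ the vector $a_+$ is never a positive multiple of $a_-$. By \eqref{eq:det} the identity matrix is a mass. For this Weyl semimetal, both $V$ and $V'$ may therefore be taken to be real scalar potentials.
\end{example}

\subsection{Some remarks on independent disorder}\label{sec:scope}
The argument of~\cite{Burkov} identifies statistical translation symmetry with a statistical $U(1)$ symmetry of the phase of the mass, and infers that there are vortex lines on all scales. Only the first symmetry is a property of a homogeneous random medium, and it is the only one that we impose. In Theorem~\ref{thm:weyl}(2) the components of the order parameter have modulus one and its law is stationary and finitely dependent. Yet it is locally close to a plane wave outside separated cores of diameter at most $12L$.

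Our range of dependence diverges as $\varepsilon\to0$. We make no claim about a fixed correlation length in this limit. In particular we do not contradict the calculations for Gaussian white noise in~\cite{AB,YB}, and weak i.i.d.\ potentials may well leave a Weyl semimetal delocalised. Theorem~\ref{thm:weyl} shows that a proof of this cannot rest on smallness, stationarity and finite dependence alone.

\appendix

\section{Estimates for dissipative operators}

The first lemma is an elementary form of an estimate of Davies and Simon~\cite{DS}.

\begin{lemma}\label{lem:matrix}
Let $X$ be a $d\times d$ matrix with spectral radius $\varrho$. If $\Re X\ge0$ or $\Im X\ge0$, then $\|X\|\le2d\varrho$.
\end{lemma}

\begin{proof}
Multiplying by $-i$ if necessary, assume that $\Re X\ge0$. Choose an orthonormal basis in which $X$ is upper triangular. Then $|X_{jj}|\le\varrho$, and for $j<k$,
$$|X_{jk}|=2|(\Re X)_{jk}|\le2(\Re X_{jj}\,\Re X_{kk})^{1/2}\le2\varrho .$$
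So the Hilbert--Schmidt norm of $X$ is at most $2d\varrho$.
\end{proof}

\begin{lemma}\label{lem:apriori}
Let $\Omega\subset\Z^3$ and let $A$ be a bounded operator on $\ell^2(\Omega)\otimes\C^n$ with $\Im A\le-\eta<0$. Let $u,u'\in\Omega$, and let $v$ be a potential on $\{u,u'\}$ whose values are independent and uniform on $[-\gamma/4,\gamma/4]$. Then
$$\E\|(A+v)^{-1}(u,u')\|^{1/2}\le C\gamma^{-1/2},$$
where $C$ depends only on $n$.
\end{lemma}

\begin{proof}
Suppose that $u\ne u'$. Put $s=v_u$ and fix the difference $v_{u'}-v_u\in[-\gamma/2,\gamma/2]$. By the Schur complement formula, the compression of $(A+v)^{-1}$ to the two sites is $X=(s-M)^{-1}$ with $M$ independent of $s$. Also $\Im X\ge0$. If $\mu_j$ are the eigenvalues of $M$, Lemma~\ref{lem:matrix} gives $\|X\|^{1/2}\le C\sum_j|s-\mu_j|^{-1/2}$. The integral of this over $|s|\le\gamma/4$ is at most $C\gamma^{1/2}$. We now integrate over the difference and multiply by the density $4\gamma^{-2}$. For $u=u'$ only the first integration is needed, with density $2\gamma^{-1}$.
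\end{proof}

\section{From fractional moments to dynamical localisation}\label{app:dynamical}

\begin{lemma}\label{lem:dynamical}
For the operator $H=H[f]+v$ of Theorem~\ref{thm:loc}, the bound \eqref{eq:fractional} implies \eqref{eq:dynamical} and almost sure pure point spectrum in $I$.
\end{lemma}

\begin{proof}
Let $z=E+i\eta$ be as in \eqref{eq:fractional} and write $G=(H-z)^{-1}$. Fix $x$ and put $s=v_x$. The Schur complement formula gives
$$G(x,x)=X=(s-M)^{-1},\qquad G(u,x)=Y_uX,$$
where $M$ and $Y_u$ do not depend on $s$. Explicitly, if $G'$ is the resolvent of the compression of $H$ to $\Z^3\setminus\{x\}$, then
$$M=z-H[f](x,x)+\sum_{a,a'\ne x}H(x,a)G'(a,a')H(a',x).$$
The sum is finite, so $\E\|s-M\|^{1/2}\le C_\gamma$ by Lemma~\ref{lem:apriori}.

From $\Im G=\eta G^*G$ we get $\eta\sum_uG(u,x)^*G(u,x)=\Im X$. Both $\eta\|G(u,x)\|^2$ and $\eta\|X\|^2$ are therefore at most $\tr\Im X$, and so
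$$\eta\|G(u,x)\|^2\le\min\big(1,\|Y_u\|^2\big)\tr\Im X\le\|Y_u\|^{1/4}\tr\Im X .$$
The eigenvalues of $M$ lie in the open upper half-plane, so $\int_\R\tr\Im X\,ds=n\pi$. Using $Y_u=G(u,x)(s-M)$, the Cauchy--Schwarz inequality and \eqref{eq:fractional}, we obtain
$$\eta\,\E\|G(u,x)\|^2\le C_\gamma\E\|Y_u\|^{1/4}\le C_\gamma e^{-|u-x|/2L}.$$
A second application of the Cauchy--Schwarz inequality gives
$$\E\|(\Im G)(x,y)\|\le C_\gamma\sum_ue^{-(|u-x|+|u-y|)/4L}\le C_\gamma e^{-|x-y|/8L}.$$

As $\eta\to0$, the matrix-valued measures $\pi^{-1}(\Im G)(x,y)\,dE$ converge weakly to the spectral measure of $H$ between $x$ and $y$. Total variation on the open set $I$ is lower semicontinuous under this convergence. By Fatou's lemma, each entry of the spectral measure has expected total variation on $I$ at most $C_\gamma e^{-|x-y|/8L}$. This proves \eqref{eq:dynamical}.

It follows that $\sum_x\sup_t\|(e^{-itH}1_I(H))(x,y)\|$ is almost surely finite for every $y$. Hence for every finitely supported $\psi$, the orbit of $1_I(H)\psi$ under $e^{-itH}$ is precompact. By the RAGE theorem these vectors belong to the point spectral subspace, and they are dense in the range of $1_I(H)$.
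\end{proof}

\end{document}
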